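# Probably Approximately Correct Nash Equilibrium Learning: Impossibility and Optimal Sample Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study games in which each agent minimizes the worst case, over sampled scenarios, of a cost that is convex in its own strategy. For convex programs and certain monotone games, the number of scenarios needed for a robust solution can be bounded in terms of the dimension. We show that this fails for general convex games. There is a smooth game, with a fixed distribution, in which the risk of *every* sampled equilibrium almost surely stays bounded away from zero, even though each single-scenario game is strongly monotone. There is also a two-agent game that no algorithm can learn in the probably approximately correct (PAC) sense. We then determine the minimax sample complexity in dimension $d$, at risk $\varepsilon$ and confidence $1-\beta$. It is $\Theta((d+\ln K+\ln\frac1\beta)/\varepsilon)$ when sampled games have at most $K$ equilibria, and $\Theta((d\ln\frac L\alpha+\ln\frac1\beta)/\varepsilon)$ for $L$-Lipschitz costs and cost tolerance $\alpha$. An arbitrary equilibrium of the sampled game attains both rates.

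## I. Introduction

Robust Nash equilibria (NE) describe selfish agents that hedge against the worst value of an uncertain parameter [2]. When the uncertainty is known only through data, the worst case is taken over observed scenarios, and one must ask how the resulting NE fares on a new scenario. For a single agent with a convex cost, the scenario approach answers this question: in dimension $d$, of order $d/\varepsilon$ samples give risk at most $\varepsilon$, whatever the cost and the distribution [3], [4].

Fele and Margellos [1] and Paccagnan and Campi [5] brought this theory to games. The *a priori* certificate of [1] covers monotone games with an uncertain term common to all agents. That of [5] allows agent-specific terms, provided that every sampled worst-case game is strongly monotone. Both assume non-degeneracy. *A posteriori* certificates are available for sets of equilibria [6], [7] and for nonconvex minimax problems [8], building on general results for nonconvex decisions [9], [10]; see [11] for recent sharp bounds. These depend on an observed complexity, so they do not say how many samples to collect. Bounds based on the Vapnik–Chervonenkis (VC) dimension [12] do, but they restrict the form of the costs.

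Particular scenario algorithms are known not to be PAC [13]. Such examples do not settle the question for convex games, where each agent solves a convex program and there is freedom in choosing both the equilibrium and the algorithm. In this paper we determine whether, and at what cost, NE of convex games can be learned. Our contributions are the following.

1) We show that equilibrium selection cannot make the scenario approach consistent. In a fixed smooth game, all sampled NE are simultaneously fragile for all large sample sizes. This happens if either the monotonicity or the common uncertain term of [1] is dropped (Section III).

2) We give *a priori* certificates that hold for all equilibria at once, with no monotonicity, uniqueness or non-degeneracy assumption (Section IV). Their proofs adapt known subsampling and covering arguments [14], [15].

3) We prove matching lower bounds for every learning algorithm, under a much weaker notion of success. In particular, convex games are not PAC learnable, and having $K$ equilibria costs of order $\varepsilon^{-1}\ln K$ samples (Section V). To our knowledge, these are the first lower bounds for scenario-based games that exceed those for convex programs.

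Section II introduces the model and states the results. Sections III–V contain the proofs, and Section VI concludes.

## II. Scenario based convex games

### A. Game set-up

Agent $i\in\{1,\dots,N\}$ chooses $x_i\in X_i\subset\mathbb R^{n_i}$. Let $X=\prod_iX_i$ and $d=\sum_in_i\ge N$. The cost of agent $i$ is $c_i(x,\theta)$, where $\theta\in\Theta$ has law $\mathbb P$. Given an i.i.d. multisample $S=(\theta_1,\dots,\theta_M)$, agent $i$ minimizes
$$J_i^S(x)=\max_{1\le m\le M}c_i(x,\theta_m).$$

**Definition 1 (Nash equilibrium).** $\Omega_S$ is the set of $x\in X$ such that, for every $i$, $x_i$ minimizes $J_i^S(\cdot,x_{-i})$ over $X_i$.

**Assumption 2.** Each $X_i$ is nonempty, compact and convex. Each $c_i$ is measurable in $\theta$, continuous in $x$, and convex in $x_i$.

This assumption holds throughout, and it implies $\Omega_S\neq\emptyset$ [19]. The model of [1] has $c_i(x,\theta)=f_i(x)+g(x,\theta)$. We call a game *scenario-wise strongly monotone* if the pseudo-gradient $(\nabla_{x_i}c_i(\cdot,\theta))_i$ is strongly monotone, uniformly in $\theta$. We write $\|\cdot\|$ for the maximum norm and $\|\cdot\|_2$ for the Euclidean norm. As is customary, learners and the events in our certificates are assumed measurable.

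### B. Problem statement

For a tolerance $\alpha\ge0$, the *risk* of $x$ is
$$V_S^\alpha(x)=\mathbb P\{\theta:\ c_i(x,\theta)>J_i^S(x)+\alpha\text{ for some }i\},\qquad V_S=V_S^0.$$
For $x\in\Omega_S$, the *sensitivity* studied in [1] is
$$U_S(x)=\mathbb P\{\theta:\ x\notin\Omega_{(S,\theta)}\}.$$
A new scenario never lowers the cost of a deviation. If it raises no agent's cost at $x$, then $x$ remains a NE. Hence $U_S\le V_S$.

For lower bounds we want a criterion that is not tied to sampled games. Let
$$\bar c_i(x)=\operatorname*{ess\,sup}_\theta c_i(x,\theta),\qquad R_i(x_{-i})=\inf_{y\in X_i}\bar c_i(y,x_{-i}),$$
$$W_\alpha(x)=\mathbb P\{\theta:\ c_i(x,\theta)>R_i(x_{-i})+\alpha\text{ for some }i\}.$$
Thus $W_\alpha(x)$ is the probability that some agent pays more than $\alpha$ above what it could have guaranteed by deviating.

Almost surely, each $c_i(\cdot,\theta_m)$ lies in the support of its law in the separable space $C(X)$. Every function in that support is pointwise at most $\bar c_i$, because evaluation at a point is continuous. So, almost surely, $J_i^S(x)\le R_i(x_{-i})$ on $\Omega_S$, and
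$$W_\alpha(x)\le V_S^\alpha(x)\quad\text{for all }x\in\Omega_S.\tag{1}$$

**Definition 3 (Sample complexity).** A *learner* is a possibly randomized map from multisamples to $X$. It may depend on the game and on all parameters, but not on $\mathbb P$. The *sample complexity* of a class of pairs (game, $\mathbb P$) is the least $M$ for which some learner, on every pair in the class, returns $\hat x$ with $W_\alpha(\hat x)\le\varepsilon$ with probability at least $1-\beta$.

### C. Main results

*1) Impossibility.* The first result applies to every selection from $\Omega_S$, including selections that know $\mathbb P$.

**Theorem 4.** In each of the following cases there are a game with $C^\infty$ costs and $X_i\subset\mathbb R^2$, and a distribution $\mathbb P$, such that along an infinite i.i.d. sequence
$$\liminf_{M\to\infty}\ \inf_{x\in\Omega_S}U_S(x)\ge\rho\qquad\text{almost surely.}$$

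(a) The game has $2\ell$ agents and is scenario-wise strongly monotone, and $\rho=1-(2/3)^\ell$. Here $\ell\ge1$ is arbitrary.

(b) The game has three agents and costs $c_i=f_i(x)+g(x,\theta)$, and $\rho=1/3$.

The game in (b) satisfies all standing assumptions of [1] except monotonicity. An adaptation to agent-specific uncertain terms is mentioned in [1]. By (a), an *a priori* certificate for that case cannot rest on scenario-wise monotonicity alone.

Replacing the scenario approach by another algorithm does not restore PAC learnability.

**Theorem 5.** There is a two-agent game, with $d=8$ and costs in $[0,1]$, that has the following property. For every $M$, every $\eta\in(0,1)$ and every learner, there is a $\mathbb P$ under which $W_{1/320}(\hat x)\ge1-\eta$ with probability at least $1-\eta$.

*2) A priori certificates.* Guarantees become possible if one bounds the number of equilibria, bounds the Lipschitz constant, or lets the agents randomize.

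**Theorem 6.** Fix $\varepsilon,\beta\in(0,1)$. Each conclusion below holds with probability at least $1-\beta$.

(i) Suppose that $|\Omega_S|\le K$ almost surely, at every sample size. If
$$M\ge\frac2\varepsilon\Big(3(d+N)+\ln\frac K\beta\Big),$$
then $V_S(x)\le\varepsilon$ for all $x\in\Omega_S$.

(ii) Suppose that $X\subset[0,1]^d$, every $c_i(\cdot,\theta)$ is $L$-Lipschitz, and $\alpha>0$. If
$$M\ge\frac2\varepsilon\Big(3N+d\ln\Big\lceil\frac{2L}\alpha\Big\rceil+\ln\frac1\beta\Big),$$
then $V_S^\alpha(x)\le\varepsilon$ for all $x\in X$.

(iii) Suppose that the costs lie in $[0,1]$ and $\alpha\in(0,1)$. If
$$M\ge\frac2\varepsilon\Big(3N+d\ln\frac4\alpha+\ln\frac1\beta\Big),$$
then one can construct from $S$ a finitely supported mixed $\alpha$-NE of the game $(J_i^S)_i$ such that $V_S(x)\le\varepsilon$ for every $x$ in its support.

*3) Optimal sample complexity.* Let $M_{\rm mult}$ be the sample complexity, with $\alpha=0$, of all pairs of dimension at most $d$ that satisfy the hypothesis of (i). Let $M_{\rm Lip}$ be the corresponding quantity for (ii), with tolerance $\alpha$.

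**Theorem 7.** For $d\ge8$, $\varepsilon\le1/8$, $\beta\le1/100$, integer $K\ge1$ and $L/\alpha\ge16$,
$$M_{\rm mult}=\Theta\Big(\frac{d+\ln K+\ln(1/\beta)}{\varepsilon}\Big),\qquad M_{\rm Lip}=\Theta\Big(\frac{d\ln(L/\alpha)+\ln(1/\beta)}{\varepsilon}\Big),$$
with absolute implied constants. Moreover, as $K\to\infty$ with $d,\varepsilon,\beta$ fixed,
$$M_{\rm mult}=(1+o(1))\,\frac{\ln K}{-\ln(1-\varepsilon)}.\tag{2}$$

Returning an arbitrary sampled NE is therefore minimax optimal up to constants. The proof of Theorem 6(ii) does not use convexity. So convexity, which removes the factor $\ln(L/\alpha)$ for a single agent, gives no such saving once there are two.

**Remark 8.** For $L/\alpha$ above an absolute constant, the lower bound of order $d\ln(L/\alpha)/\varepsilon$ also holds for scenario-wise strongly monotone games with scalar strategies. This is proved at the end of Section V.

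## III. Inconsistency of all sampled equilibria

We construct a game whose equilibria lie at crossings of two upper envelopes of sampled curves. The curves are arranged so that every crossing visible in the sample lies below many unsampled curves.

### A. Exchanging two bundles of curves

**Lemma 9.** For every $n\ge1$ there are smooth functions $e_j^+,e_j^-:\mathbb R\to\mathbb R$, $1\le j\le n$, such that:

(i) $e_j^\pm(t)=\pm1$ for $t\le-1$, and $e_j^\pm(t)=\mp1$ for $t\ge1$;

(ii) if $e_j^+(t)=e_{j'}^-(t)$ with $j\ne j'$, then this common value is $0$, and $\max\{e_l^+(t),e_l^-(t)\}>0$ for every $l$.

*Proof.* Regard $e_j^\sigma(t)$ as the height at time $t$ of a particle with label $j$ and sign $\sigma$. Between moves, a particle is either *free*, at height $1$ or $-1$, or *parked*, at height $n+2-j$.

We define a procedure $\mathrm{Swap}(j,\sigma)$ for $1\le j\le n+1$. It is called in states where:

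- the free particles of sign $\sigma$ are at height $1$, and the other free particles are at $-1$;
- every label below $j$ has at least one parked particle, and no other label has one.

Its net effect is to exchange the heights of the two free bundles. Particles that are parked at the time of the call never move during it.

$\mathrm{Swap}(n+1,\sigma)$ moves the two free bundles symmetrically past each other, so that they meet at height $0$. For $j\le n$, $\mathrm{Swap}(j,\sigma)$ consists of the following steps.

1. Park $(j,\sigma)$, then run $\mathrm{Swap}(j+1,\sigma)$.
2. Park $(j,-\sigma)$, then run $\mathrm{Swap}(j+1,-\sigma)$.
3. Release $(j,\sigma)$ to height $1$, then run $\mathrm{Swap}(j+1,\sigma)$.
4. Release $(j,-\sigma)$ to height $1$.

By downward induction on $j$, each call is made in an admissible state and has the stated effect.

A particle with label $j$ that is being parked or released moves within $[1,n+2-j]$. During this move the free particles of the opposite sign are at $-1$, and parked particles with other labels are strictly higher. Hence particles with opposite signs and different labels meet only during $\mathrm{Swap}(n+1,\cdot)$. They then meet at height $0$, while every label has a parked particle.

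Run $\mathrm{Swap}(1,+)$ during $[-1,1]$. Perform each of its finitely many moves along a smooth monotone ramp that is constant near both ends. ∎

### B. Construction of the games

Let $\theta=(\sigma,\tau)$ be uniform on $\{+,-,0\}\times[0,1]$. For each $k\ge1$, divide $[0,1]$ into $32^k$ equal cells. In each cell fix a concentric *core* of relative length $1-8^{-k}$. Choose:

- smooth functions $\psi_{kj}$, supported in cell $j$ and equal to $1$ on its core;
- a smooth function $\chi_k\ge0$ that is positive exactly on $I_k=(2^{-k},2^{1-k})$;
- the functions $e_{kj}^\pm$ of Lemma 9 with $n=32^k$.

For $z=(t,s)\in\mathbb R^2$, set
$$h_0(z,\tau)=s-\tau,\qquad h_\pm(z,\tau)=\sum_{k\ge1}a_k\chi_k(s)\sum_j\psi_{kj}(\tau)e_{kj}^\pm(t).$$
Take $a_k>0$ so small that the $k$th term and its derivatives up to order $k$ are bounded by $2^{-k-1}$. Then $h_\pm$ is $C^\infty$. Scenarios of type $0$ will push $s$ toward $0$ as $M$ grows, which activates a partition much finer than the sample.

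Let $v_0=(0,4)$, $v_+=(-4,-4)$, $v_-=(4,-4)$, and
$$g(x,z,\theta)=v_\sigma^\top(x-z)+h_\sigma(z,\tau).$$

*Game (a), with $\ell=1$.* Agents 1 and 2 choose $x\in[-1,1]^2$ and $z\in[-1,1]^2$, with costs
$$c_1=\tfrac12\|x\|_2^2+g(x,z,\theta),\qquad c_2=\tfrac12\|z-x\|_2^2.$$
The pseudo-gradient is $(x+v_\sigma,\ z-x)$, which is strongly monotone with constant $1/2$. Every NE has $z=x$.

*Game (b).* Add a third agent, who chooses $\lambda\in[-\Lambda,\Lambda]^2$. Let $c_i=f_i+g$, where
$$f_1=\tfrac12\|x\|_2^2,\qquad f_2=\tfrac C2\|z\|_2^2+\lambda^\top z,\qquad f_3=\lambda^\top(x-z).$$
Choose $C$ so large that $c_2$ is convex in $z$ for all $\theta$. Then choose $\Lambda>C+\sup\|\nabla_zg\|$.

Suppose that $z_l>x_l$ at a NE. Agent 3 then plays $\lambda_l=\Lambda$, so $J_2^S$ is strictly increasing in $z_l$. This forces $z_l=-1$, a contradiction. The case $z_l<x_l$ is symmetric. So here too every NE has $z=x$, and agent 1 has the same cost as in game (a).

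### C. Proof of Theorem 4

Let $E_k$ be the event that $\tau_1,\dots,\tau_{4^k}$ lie in distinct cores of the $k$th partition. It fails with probability at most $4^k8^{-k}+16^k32^{-k}=2^{1-k}$.

Let $\tau^*$ be the least value of $\tau$ among the type-$0$ scenarios in $S$. The event that $\tau^*$ exists and satisfies $2\tau^*\le M^{-1/2}$ fails with probability at most $e^{-\sqrt M/6}$.

By the Borel–Cantelli lemma, almost surely the following hold for all large $M$:

- all three types occur in $S$;
- $\tau^*\in\bigcup_kI_k$ and $2\tau^*\le M^{-1/2}$;
- $E_k$ holds for every $k$ with $4^k>M$.

Fix such an $M$ and any NE of either game, with $x=z=(t,s)$. Let $H_\sigma$ be the maximum of $h_\sigma(z,\tau_m)$ over the sampled scenarios of type $\sigma$. In particular, $H_0=s-\tau^*$.

Optimality for agent 1 gives a probability vector $(y_0,y_+,y_-)$, supported on the types that maximize $H_\sigma$, for which the subgradient
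$$\big(t+4(y_--y_+),\ \ s+4(2y_0-1)\big)\tag{3}$$
satisfies the optimality conditions on the box. That is, a component of (3) can be positive only if the corresponding coordinate is $-1$, and negative only if that coordinate is $1$.

*Step 1: location of $s$.* If $y_0=1$, then (3) gives $s=-1$. But then $H_0<0=H_\pm$, a contradiction. If $y_0=0$, then $s=1$ and $H_0>0=H_\pm$, again a contradiction. Hence
$$s-\tau^*=\max\{H_+,H_-\}.$$
If $s\notin\bigcup_kI_k$, the right side vanishes and $s=\tau^*\in\bigcup_kI_k$, which is absurd. So $s\in I_k$ for some $k$, and $s-\tau^*\le2^{-k-1}<s/2$. It follows that
$$2^{-k}<s<2\tau^*\le M^{-1/2}.$$
Thus $M<4^k$, and all sampled values of $\tau$ lie in distinct cores of the $k$th partition.

*Step 2: the envelopes cross.* Since $s$ is interior, (3) gives $y_0=1/2-s/8$, so $y_++y_->1/2$. If $y_-=0$, the first component of (3) is negative, so $t=1$. Lemma 9(i) then gives $H_->H_+$, contradicting $y_+>0$. The case $y_+=0$ is symmetric. Therefore $H_+=H_-$.

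*Step 3: the equilibrium is fragile.* The scenarios attaining $H_+$ and $H_-$ lie in different cores. By Lemma 9(ii), $H_+=H_-=H_0=0$, and for every cell $j$ there is a sign $\sigma$ with $e_{kj}^\sigma(t)>0$. A new scenario therefore has type $+$ or $-$ and satisfies $g(z,z,\theta)>0$ with probability at least $(1-8^{-k})/3$.

Once such a scenario is added, it is the only active one at this profile. Agent 1's derivative in the second coordinate is then $s-4<0$, while $s<1$. So the profile is no longer a NE. Since $4^k>M$, every NE satisfies
$$U_S\ge\tfrac13\big(1-M^{-3/2}\big).$$

This proves (b), and (a) for $\ell=1$. For general $\ell$, take $\ell$ non-interacting copies of game (a), driven by independent components of $\theta$. A NE survives a new scenario only if it survives in every copy, and these events are independent given $S$. ∎

## IV. Proofs of the *a priori* certificates

### A. A subsampling bound

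The next lemma uses the counting argument of Clarkson and Shor [14]. For a single decision ($K=1$), the expression in (4) is known; see [10] and [11, eq. (17)]. Write $S_I$ for the subsample with index set $I$.

**Lemma 10.** Suppose that a rule assigns to each multisample $S$ a set $\mathcal K(S)\subset X$, with $|\mathcal K(S)|\le K$ almost surely. Suppose also that each $x\in\mathcal K(S)$ has a nonempty set $B$ of at most $q$ indices such that
$$x\in\mathcal K(S_I)\quad\text{and}\quad J_i^{S_I}(x)=J_i^S(x)\qquad\text{for all }I\supset B\text{ and all }i.$$
Then, for $q\le r\le M$,
$$\mathbb P^M\{\exists x\in\mathcal K(S):V_S(x)>\varepsilon\}\le K\,\frac{\binom Mq}{\binom rq}\,(1-\varepsilon)^{M-r}.\tag{4}$$
In particular, this probability is at most $\beta$ if $M\ge\frac2\varepsilon\big(3q+\ln\frac K\beta\big)$.

*Proof.* Call an $r$-element set $I$ *bad* if some $x\in\mathcal K(S_I)$ has $V_{S_I}(x)>\varepsilon$ and $J_i^{S_I}(x)=J_i^S(x)$ for all $i$. Conditioning on $S_I$ shows that a fixed $I$ is bad with probability at most $K(1-\varepsilon)^{M-r}$.

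On the event in (4), enlarge the corresponding $B$ to $q$ elements. All $\binom{M-q}{r-q}$ of its $r$-element supersets are bad. Markov's inequality and the identity $\binom Mr/\binom{M-q}{r-q}=\binom Mq/\binom rq$ give (4).

For the last claim, take $r=\lceil q/\varepsilon\rceil\le M$. Since $eu\le2e^{u/2}$ for $u\ge0$,
$$\binom Mq\Big/\binom rq\le\Big(\frac{e\varepsilon M}q\Big)^q\le2^qe^{\varepsilon M/2}.$$
Also $(1-\varepsilon)^{M-r}\le e^{q+1-\varepsilon M}$. Hence (4) is at most $Ke^{3q-\varepsilon M/2}\le\beta$. ∎

### B. Proof of Theorem 6

*Part (i).* Let $x\in\Omega_S$. For each $i$, the convex sets
$$\{y\in X_i:\ c_i(y,x_{-i},\theta_m)<J_i^S(x)\},\qquad m=1,\dots,M,$$
have empty intersection. By Helly's theorem, so does a subfamily indexed by some $B_i$ with $1\le|B_i|\le n_i+1$. For $I\supset B=\bigcup_iB_i$ we obtain
$$J_i^S(x)\ge J_i^{S_I}(x)\ge\min_{y\in X_i}J_i^{S_I}(y,x_{-i})\ge J_i^S(x).$$
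So $x\in\Omega_{S_I}$, with unchanged costs. Apply Lemma 10 with $\mathcal K(S)=\Omega_S$ and $q=d+N$.

*Part (ii).* A fixed finite set $\mathcal K$ satisfies Lemma 10 with $q=N$, by retaining one maximizing scenario per agent. Divide $[0,1]^d$ into $\lceil2L/\alpha\rceil^d$ equal cubes. Let $\mathcal K$ contain one point of $X$ from each cube that meets $X$.

If $x\in X$ and $x'\in\mathcal K$ share a cube, their costs differ by at most $\alpha/2$. Hence $V_S^\alpha(x)\le V_S(x')$, and Lemma 10 gives the claim.

*Part (iii).* We first discretize $X_i$. Work in its affine hull, of dimension $n\le n_i$; the case $n=0$ is trivial. By Fubini's theorem,
$$\int_{X_i}\operatorname{vol}\big(X_i\cap(2p-X_i)\big)\,dp=2^{-n}\operatorname{vol}(X_i)^2.$$
So, after a translation, $Y=X_i\cap(-X_i)$ has volume at least $2^{-n}\operatorname{vol}(X_i)$.

Let $A_i\subset(1-\alpha)X_i$ be maximal subject to the sets $a+\frac\alpha2Y$, $a\in A_i$, having disjoint interiors. These sets lie in $X_i$, so $|A_i|\le(4/\alpha)^n$. By maximality, for each $y\in X_i$ some $a\in A_i$ lies in $(1-\alpha)y+\alpha Y$. Every convex $f:X_i\to[0,1]$ then satisfies $f(a)\le f(y)+\alpha$.

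Now take any mixed NE of the finite game with action sets $A_i$ and costs $J_i^S$. The expected cost of a deviation is convex with values in $[0,1]$. Hence no deviation in $X_i$ gains more than $\alpha$. Apply Lemma 10 to the fixed set $\prod_iA_i$. ∎

## V. Lower bounds for arbitrary learners

We encode a matching in a continuous map whose fixed points correspond to the unmatched vertices. The true matching leaves one vertex unmatched, and scenarios reveal its edges at random. A learner cannot tell this vertex from those whose edges it has not yet seen.

Representing paths by tubes in a displacement field is due to Hirsch, Papadimitriou and Vavasis [16]. Routing edges through two blocks of coordinates is also a known device; see, e.g., [17]. We give the construction in full.

### A. Encoding matchings by maps

Fix $k\ge1$ and $\delta\in(0,1/2]$. Let $Q\subset[-1,1]^k$ consist of $\nu$ points at mutual distance at least $2\delta$, and fix $o\in Q$.

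A *link* is a pair $(u,v)\in Q\times(Q\setminus\{o\})$. A *matching* is a set of links with distinct first entries and distinct second entries. A matching $\pi$ is *complete* if it has $\nu-1$ links. In that case exactly one point $u(\pi)\in Q$ is not a first entry.

Let $n=2k+2$ and $D=[-5,5]^n$. Write $z=(w,y,s)\in D$, with $w\in\mathbb R^{2k}$ and $y,s\in\mathbb R$. Put $Z=\{z\in D:|s|\le2,\ y>0\}$. For a link $(u,v)$, let $p_{uv}(s)$ equal $(u,u)$ for $s\le-1$, $(u,v)$ at $s=0$, and $(v,v)$ for $s\ge1$, interpolating linearly in between.

A matching $A$ determines the following *tubes*. Each has a domain, a transverse coordinate $\zeta(z)\in\mathbb R^{n-1}$ and a strength $a(z)\in[0,1]$.

| Tube | Domain | $\zeta$ | $a$ |
|---|---|---|---|
| Inlet | $s<-2$ | $\dfrac{(w-(o,o),\ y-3)}{\delta+16(-4-s)_+}$ | $1$ |
| Arc, for each $u\ne o$ | $D\setminus Z$ | $(w-(u,u),\ \max\{\lvert y\rvert,\lvert s\rvert\}-3)/\delta$ | $1$ |
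| Link, for each $(u,v)\in A$ | $Z$ | $(w-p_{uv}(s),\ y-3)/\delta$ | $1$ |
| Left stub, for each $u$ that is not a first entry | $Z$ | $(w-(u,u),\ y-3)/\delta$ | $(-1-s)_+$ |
| Right stub, for each $v\ne o$ that is not a second entry | $Z$ | $(w-(v,v),\ y-3)/\delta$ | $(s-1)_+$ |

Put $b=a\,(1-\|\zeta\|)_+$. The *support* of a tube is the part of its domain where $b>0$.

The supports are pairwise disjoint. In $Z$ they are separated by the first block of $w$ when $s\le0$, and by the second block when $s\ge0$. Outside $Z$, the arcs are separated from each other by $w$. They lie in $|s|<7/2$, where the inlet has radius $\delta$, so $w$ separates them from the inlet as well.

Define $F_A=(-b\zeta,\ 2b-1)$ on each support, and $F_A=(0,-1)$ elsewhere. Let $\phi_A(z)$ be the coordinatewise projection of $z+F_A(z)$ onto $D$. Let $T_e$ denote the support of the link $e$, which depends only on $e$.

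**Lemma 11.**

(i) $\phi_A$ is $(37/\delta)$-Lipschitz.

(ii) If $\|\phi_A(z)-z\|\le1/8$, then $z$ lies in the support of a stub. Each stub contains exactly one fixed point.

(iii) $\phi_A=\phi_{\{e\}}$ on $T_e$ for each $e\in A$, and $\phi_A=\phi_\emptyset$ outside $\bigcup_{e\in A}T_e$.

*Proof.* (i) In $Z$, the supports stay away from $y=0$. At $s=\pm2$, $y>0$, each link or stub of nonzero strength agrees with the adjoining arc or inlet. Conversely, each arc or inlet that reaches these faces is continued by exactly one link or stub. So $F_A$ is continuous.

On the supports, $\|\zeta\|<1$ and $\zeta$ has local Lipschitz constant at most $17/\delta$. The local constants of $b$ and $b\zeta$ are therefore at most $18/\delta$ and $35/\delta$. Since $D$ is convex, $F_A$ is $(36/\delta)$-Lipschitz. This gives (i).

(ii) On all supports other than the inlet, $\|z\|\le7/2$ and $\|F_A\|\le1$. In the inlet, $s<-2$, and each of the first $n-1$ coordinates moves by at most $1/4$ in the direction of a value in $[-3,3]$. So the projection can act only on the last coordinate, and only at its lower bound.

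Suppose that it does act, and that $\|\phi_A(z)-z\|\le1/8$. Then $s\le-39/8$. Here the denominator of the inlet's $\zeta$ is at least $14$, and the numerator has norm at most $8$. So $z$ lies in the inlet, with $\|\zeta\|\le4/7$. The last component of $F_A$ is negative, so $\|\zeta\|>1/2$. It follows that $\|b\zeta\|\ge12/49>1/8$, a contradiction.

Hence $\|\phi_A(z)-z\|\le1/8$ implies $\phi_A(z)-z=F_A(z)$. Then $7/16\le b\le9/16$ and $\|\zeta\|\le2/7$, so
$$a\le\tfrac9{16}\cdot\tfrac75<1.$$
Thus $z$ lies in a stub. A fixed point requires $\zeta=0$ and $a=1/2$, and each stub has exactly one such point.

(iii) Adding a link $e$ replaces two stubs, and their supports are contained in $T_e$. ∎

### B. The hard game

Let $\Theta$ be the finite set of matchings. Two agents choose $x\in D$ and $z\in D$, with costs
$$c_1=\|x-\phi_\theta(z)\|+\|\phi_\theta(z)-\phi_\emptyset(z)\|,\qquad c_2=\|z-x\|.\tag{5}$$
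These satisfy Assumption 2, take values in $[0,20]$, and are $(112/\delta)$-Lipschitz.

Fix $p\in(0,1)$. For a complete matching $\pi$, let $\mathbb P_\pi$ be the law of the random subset of $\pi$ that retains each link independently with probability $p$.

**Proposition 12.** Under every $\mathbb P_\pi$, each sampled game has at most $2\nu-1$ equilibria. For every learner using $M$ samples, there is a complete $\pi$ such that, under $\mathbb P_\pi$,
$$\Pr\{W_{1/16}(\hat x,\hat z)<p\}\le\frac1{\nu(1-p)^M}.\tag{6}$$

*Proof.* Let $\theta\subset A$ be matchings. By Lemma 11(iii), $c_1(x,z,\theta)=c_1(x,z,A)$ unless $z\in T_e$ for some $e\in A\setminus\theta$. In that remaining case the triangle inequality gives
$$c_1(x,z,\theta)=\|x-\phi_\emptyset(z)\|\le c_1(x,z,A).$$

*Number of equilibria.* Let $A=\bigcup_m\theta_m$. Each $z$ lies in at most one $T_e$ with $e\in A$, so the comparison above shows that $J_1^S=c_1(\cdot,\cdot,A)$. The NE are thus the pairs with $x=z=\phi_A(z)$. By Lemma 11(ii) there is one per stub, hence at most $2\nu-1$.

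*A successful output identifies $u(\pi)$.* The same comparison gives $\bar c_1=c_1(\cdot,\cdot,\pi)$. At each profile, this value is attained with probability at least $p$. Moreover,
$$R_1(z)=\|\phi_\pi(z)-\phi_\emptyset(z)\|,\qquad R_2=0.$$
So $W_{1/16}(x,z)<p$ forces $\|x-\phi_\pi(z)\|\le1/16$ and $\|z-x\|\le1/16$. By Lemma 11(ii), $z$ then lies in the only stub of $\pi$, which is the left stub of $u(\pi)$. The supports of the left stubs are disjoint and do not depend on $\pi$. Hence $z$ determines $u(\pi)$.

*The sample hides $u(\pi)$.* Draw $\pi$ uniformly among complete matchings. The likelihood of $S$ is
$$\mathbf 1\{A\subset\pi\}\prod_{m=1}^Mp^{|\theta_m|}(1-p)^{\nu-1-|\theta_m|}.$$
So, given $S$, the matching $\pi$ is uniform among the completions of $A$. By symmetry, $u(\pi)$ is uniform over the $1+G$ points that are not first entries in $A$, where $G=\nu-1-|A|$.

The number $G$ of unseen links is binomial with parameters $\nu-1$ and $\xi=(1-p)^M$. The success probability of any learner, averaged over $\pi$, is therefore at most
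$$\mathbb E\,\frac1{1+G}=\frac{1-(1-\xi)^\nu}{\nu\xi}\le\frac1{\nu\xi}.$$
Some $\pi$ thus satisfies (6). ∎

If a learner achieves $W_{1/16}\le\varepsilon$ with confidence $1-\beta$ under all these distributions, then letting $p\downarrow\varepsilon$ in (6) gives
$$M\ge\frac{\ln\nu+\ln(1-\beta)}{-\ln(1-\varepsilon)}.\tag{7}$$

### C. Proof of Theorem 5

Take $k=1$, so that $d=2n=8$. For each $\nu$, choose $Q$ with $\nu$ points and a sufficiently small $\delta$. The resulting games (5) share their strategy sets. We can therefore merge them into one game, whose scenario set is the disjoint union of theirs.

Divide the costs by $20$, which turns the tolerance $1/16$ into $1/320$. Apply (6) with $p=1-\eta$ and $\nu\ge\eta^{-M-1}$. ∎

### D. Proof of Theorem 7

*Upper bounds.* These follow from Theorem 6 and (1). For (2), use (4) with $r=q=2d$. For any fixed $\gamma>0$, the bound $K\binom M{2d}(1-\varepsilon)^{M-2d}$ tends to $0$ as $K\to\infty$ when $M=\lceil(1+\gamma)\ln K/(-\ln(1-\varepsilon))\rceil$.

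*Dimension and confidence.* We use the following result of [18]. For $\varepsilon\le1/8$ and $\beta\le1/100$, PAC learning a binary class of VC dimension $d\ge2$ requires
$$M\ge\max\Big\{\frac{d-1}{32\varepsilon},\ \frac{1-\varepsilon}\varepsilon\ln\frac1\beta\Big\}.\tag{8}$$

Consider a single agent with $X=[0,1]^d$, scenarios $\theta=(j,b)\in\{1,\dots,d\}\times\{0,1\}$, and cost
$$c(x,\theta)=|x_j-b|+\frac1d\sum_{l=1}^d\Big(x_l-\frac12\Big)^2.$$
This cost is strictly convex, so $|\Omega_S|=1$. It is also $2$-Lipschitz.

If $b=b_j^*$ almost surely for some $b^*\in\{0,1\}^d$, then $R\le1/4$, as the choice $x=b^*$ shows. If rounding $x_j$ misclassifies $(j,b)$, then $c(x,\theta)\ge1/2$. So rounding $x$ gives a classifier with error at most $W_{1/8}(x)$. The class $\{0,1\}^d$ has VC dimension $d$. Hence (8) bounds $M_{\rm mult}$ from below. After multiplying the cost by $L/2$, it bounds $M_{\rm Lip}$ as well.

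*Multiplicity.* Take $k=1$ and $\nu=\lceil K/2\rceil$. By Proposition 12, sampled games have at most $K$ equilibria. Then (7) gives the lower bound in (2). Combined with (8), it gives the stated order of $M_{\rm mult}$.

*Lipschitz constant.* Take $k=\lfloor d/4\rfloor-1\ge d/11$, so that $2n\le d$. Map $D$ affinely onto $[0,1]^n$ and multiply the costs (5) by $16\alpha$. The tolerance becomes $\alpha$, and the Lipschitz constant is at most $C_0\alpha/\delta$, where $C_0=17920$.

If $L/\alpha\ge2C_0$, set $\delta=C_0\alpha/L$ and let $Q$ be a grid of spacing $2\delta$, with $\nu\ge\delta^{-k}$ points. Then (7) gives
$$M_{\rm Lip}\ge\frac1{2\varepsilon}\Big(\frac d{11}\ln\frac L{C_0\alpha}+\ln(1-\beta)\Big).$$
Together with (8), this proves the claim. If $L/\alpha<2C_0$, then (8) alone suffices. ∎

*Proof of Remark 8.* Append to $\theta$ an independent fair sign $\sigma\in\{-1,1\}$. Assign each coordinate $x_l$ and $z_l$ to a separate agent, with respective costs
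$$\tfrac12x_l^2+6\sigma\big(x_l-\phi_{\theta,l}(z)\big)+6\big|\phi_{\theta,l}(z)-\phi_{\emptyset,l}(z)\big|\qquad\text{and}\qquad\tfrac12(z_l-x_l)^2.$$
These costs are $O(1/\delta)$-Lipschitz. The pseudo-gradient is $(x+6\sigma\mathbf 1,\ z-x)$, which is strongly monotone.

As in Proposition 12, the essential supremum of the first cost is
$$\tfrac12x_l^2+6|x_l-\phi_{\pi,l}(z)|+6|\phi_{\pi,l}(z)-\phi_{\emptyset,l}(z)|,$$
and it is attained with probability at least $p/2$. It exceeds its minimum over $x_l\in[-5,5]$ by at least $|x_l-\phi_{\pi,l}(z)|$.

So $W_{1/512}<p/2$ forces $\|x-\phi_\pi(z)\|\le1/512$ and $\|z-x\|\le1/16$, and again $z$ identifies $u(\pi)$. The signs carry no information about $\pi$, so the bound (6) applies to this event. Take $p=3\varepsilon$ and rescale as above. ∎

## VI. Concluding remarks

Convexity in each agent's own strategy does not make Nash equilibria PAC learnable, and no equilibrium selection rule makes the scenario approach consistent on all convex games. With at most $K$ equilibria, the dimension $d$ in the classical sample size is replaced by $d+\ln K$. With Lipschitz costs and a cost tolerance, it is replaced by $d\ln(L/\alpha)$. Both rates are optimal.

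Our lower bounds are worst-case statements, so *a posteriori* certificates may still be much smaller on a given instance. We have not determined the smallest dimension in which Theorem 7 holds, nor whether the dependence on $\alpha$ in Theorem 6(iii) is optimal.
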